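# Presentations of Mihailova subgroups: the exact range of the Bogopolski–Ventura theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogopolski and Ventura gave a one-parameter presentation of the Mihailova subgroup $M(H)\le F\times F$ when $H$ is given by a concise, Peiffer aspherical presentation. We prove that $M(H)$ can be presented by finitely many parametric families of relators if and only if $H$ is of type $FP_3$. The result holds for all finitely generated subgroups of $F\times F$. The condition is always satisfied by the subgroups determined by binary automata, which answers a problem of Grigorchuk. We also construct a Mihailova subgroup with non-computable finite quotients, and hence with no finite L-presentation. This answers a question of Dong and Rauzy on linear groups.

## 1. Introduction

### Previous results

Let $H=\langle x_1,\dots,x_n\mid R_1,\dots,R_m\rangle$ and let $F$ be free on the $x_i$. Mihailova's subgroup
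$$M(H)=\{(u,v)\in F\times F: u=_Hv\}$$
is generated by $d_i=(x_i,x_i)$ and $t_j=(1,R_j)$. Put $r_j=R_j(d_1,\dots,d_n)$ and $[u,v]=uvu^{-1}v^{-1}$.

Grunewald [Gru] showed that $M(H)$ is not finitely presented if $H$ is infinite and some $R_j\neq1$. Grigorchuk [Gr, Problem 4.14] asked what kind of presentations can be obtained for Mihailova subgroups determined by finite automata. Bogopolski and Ventura [BV] gave a partial answer. If the presentation of $H$ is concise and Peiffer aspherical, then $M(H)$ has the defining relators
$$[t_j,\;d^{-1}t_i^{-1}r_i\,d]\quad(d\in\langle d_1,\dots,d_n\rangle),\qquad [t_i,\operatorname{root}(r_i)].$$
To my knowledge this remains the best result of its kind. The closest other results are the following.

* The 1-2-3 Theorem [BBMS] uses identities among relations to present fibre products. It needs a finitely generated kernel, which $F\to H$ does not have under Grunewald's hypotheses.
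* There are recursively presented groups with non-computable finite quotients [Ra]. Such groups have no finite L-presentation [Ha, BPR].
* No algorithm computes the abelianization of a subgroup of $F\times F$ from its generators [BM], or the finite quotients of a linear group from its generators [DR]. These results concern uniform algorithms. Dong and Rauzy [DR, §1.1] ask whether a *single* finitely generated linear group can have non-computable finite quotients.

### Setting

Let $\Gamma\le F\times F$ be any finitely generated subgroup, and let $\pi=(p_1,p_2):E\to\Gamma$ be any epimorphism from a free group of finite rank. Put
$$T=\ker p_1,\qquad S=\ker p_2,\qquad H=H(\Gamma)=E/TS.$$
Thus $\ker\pi=T\cap S$. The group $H$ is the quotient of $\Gamma$ by its intersections with the two factors, so it does not depend on $\pi$. A bar denotes the image in $H$.

Since the groups $p_\nu(E)$ are free, Nielsen reduction gives decompositions
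$$E=D*F(t_1,\dots,t_m)=D'*F(s_1,\dots,s_{m'}).$$
Here $p_1$ kills the $t_j$ and is injective on $D$, while $p_2$ kills the $s_i$ and is injective on $D'$.

Let $x_1,\dots,x_n$ be a basis of $p_2(E)$, and put $R_j=p_2(t_j)$ and $N=p_2(T)$. Then $H=p_2(E)/N=\langle x_i\mid R_j\rangle$. For a Mihailova subgroup we take $D=D'=\langle d_1,\dots,d_n\rangle$ and $s_i=t_i^{-1}r_i$, which recovers the given presentation of $H$.

Let $K$ be the presentation complex. Its second homotopy module is
$$\Pi=\pi_2(K)=\ker\big(\mathbb ZH^m\to N_{\rm ab},\ e_j\mapsto R_j\big).$$
By Schanuel's lemma, $\Pi$ is finitely generated if and only if $H$ is of type $FP_3$. Define a derivation $\delta:E\to\mathbb ZH^m$ by
$$\delta(uv)=\delta u+\bar u\,\delta v,\qquad \delta(D)=0,\qquad \delta t_j=e_j .$$

### New results

The first theorem removes all hypotheses from [BV].

**Theorem A.** *Let $Z\subseteq\ker\pi$. The relators*
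$$[t_j,\,d^{-1}s_id]\quad(\text{all } i,j\text{ and }d\in D'),\qquad z\quad(z\in Z)\tag{1}$$
*present $\Gamma$ if and only if $\delta(Z)$ generates the $\mathbb ZH$-module $\Pi$.*

Its proof is a short application of classical ideas. The main results are the four theorems that follow.

A *parametric family* in $E$ is a set
$$\{W(g_1,\dots,g_k): g_i\in P_i\},$$
where $k\ge0$, $W\in E*F(y_1,\dots,y_k)$, and each $P_i$ is a rational subset of $E$, for instance a finitely generated subgroup. A *parametric presentation* has finitely many generators and finitely many parametric families of relators. The presentation in [BV] is an example with $k\le 1$.

**Theorem B.** *For a finitely generated $\Gamma\le F\times F$, the following are equivalent.*

1. *$H(\Gamma)$ is of type $FP_3$.*
2. *$\Gamma$ has a presentation (1) with $Z$ finite.*
3. *$\Gamma$ has a parametric presentation, on some generating set and with any number of parameters.*

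An invertible binary automaton $\mathcal A$ with finite state set $X$ is given by a recursion $q=(q_0,q_1)\sigma^{\epsilon(q)}$, where $q\in X$, $q_0,q_1\in X\cup\{1\}$ and $\epsilon(q)\in\mathbb Z/2$. This defines a homomorphism $\psi:F(X)\to F(X)\wr\mathbb Z/2$. The subgroup *determined by* $\mathcal A$ is
$$\Gamma_{\mathcal A}=\psi(\ker\epsilon)\le F(X)\times F(X);$$
see Grigorchuk and Savchuk [GS, §3]. The next theorem answers Grigorchuk's problem for all these subgroups.

**Theorem C.** *For every $\mathcal A$, the group $H(\Gamma_{\mathcal A})$ is a multiple HNN extension of a (possibly trivial) cyclic group. Consequently $\Gamma_{\mathcal A}$ has a presentation (1) with $Z$ finite.*

A *finite L-presentation* [Ba] on a finite set $X$ has relators $\mathcal Q\cup\Phi^*(\mathcal R)$. Here $\mathcal Q,\mathcal R\subset F(X)$ are finite, and $\Phi^*$ is the monoid generated by a finite set $\Phi$ of endomorphisms of $F(X)$. Having one is equivalent to having an EDT0L language of defining relators [BPR].

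A finitely generated group has *computable finite quotients* if one can decide whether a given map from its generators to a finite group extends to a homomorphism. This does not depend on the finite generating set [Ra].

**Theorem D.**

(a) *If $H(\Gamma)$ is of type $FP_3$, then $\Gamma$ has a finite L-presentation. So does $M(H)$ whenever some semidirect product $H\rtimes\mathbb Z$ is of type $FP_3$. In particular, some Mihailova subgroups have a finite L-presentation but no parametric presentation.*

(b) *There is a finitely presented group $H$ with polynomial Dehn function such that $M(H)$ does not have computable finite quotients. This group $M(H)$ has no finite L-presentation, and no presentation whose relators form an indexed or a multiple context-free language. It embeds in $SL_4(\mathbb Z)$, and it is generated by the states of a finite automaton over four letters.*

Part (b) answers the question of Dong and Rauzy. It follows from a universality property.

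**Theorem E.** *Let $P$ be a finitely presented group and $V$ a finitely generated, recursively presented $\mathbb ZP$-module. Then $V\rtimes P$ is obtained from some Mihailova subgroup by adding finitely many relations.*

## 2. Proof of Theorem A

The following lemma is a form of Whitehead's description of $\pi_2$ by crossed modules; compare [GR, Br].

**Lemma 1.** *The map $\delta$ induces an $E$-equivariant isomorphism $(T\cap S)/[T,S]\to\Pi$.*

*Proof.* The restriction of $\delta$ to $T$ is a homomorphism, and $\delta(gtg^{-1})=\bar g\,\delta t$ for $g\in E$ and $t\in T$.

The group $T$ is free on the elements $dt_jd^{-1}$ with $d\in D$. So $T_{\rm ab}$ is the free $\mathbb Z[E/T]$-module on the $t_j$. Put $C=T/[T,S]$. Then $C_{\rm ab}$ is the module of $S$-coinvariants of $T_{\rm ab}$, and $\delta$ identifies it with $\mathbb ZH^m$.

The subgroup $B=(T\cap S)/[T,S]$ is central in $C$, and $p_2$ identifies $C/B$ with the free group $N$. Hence $C\cong B\times N$, and $0\to B\to C_{\rm ab}\to N_{\rm ab}\to0$ is exact. ∎

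The elements $d^{-1}s_id$ with $d\in D'$ generate $S$. Modulo the commutators in (1), each $t_j$ therefore centralizes the normal subgroup $S$, and so does the normal closure $T$ of the $t_j$. Thus these commutators normally generate $[T,S]$.

By Lemma 1, the normal subgroups of $E$ between $[T,S]$ and $T\cap S$ correspond under $\delta$ to the submodules of $\Pi$. Theorem A follows. ∎

**Recovering [BV].** For $M(H)$, the elements of $\ker\pi$ are the products $\prod_k U_k(d)\,t_{j_k}^{\epsilon_k}U_k(d)^{-1}$ such that $\prod_k U_kR_{j_k}^{\epsilon_k}U_k^{-1}=1$ in $F$. The value of $\delta$ on this product is $\sum_k\epsilon_k\bar U_ke_{j_k}$. For a concise presentation, Peiffer transformations preserve this vector modulo the submodule generated by the elements
$$\big(1-\overline{\operatorname{root}(R_i)}\big)e_i=\delta[t_i,\operatorname{root}(r_i)].$$
In the Peiffer aspherical case these elements therefore generate $\Pi$, and Theorem A gives the presentation of [BV].

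## 3. Proof of Theorem B

The implication (1)⇒(2) follows from Lemma 1 and Theorem A, and (2)⇒(3) is immediate.

For (3)⇒(1), let $E$ be the free group on the generators of the parametric presentation. By Lemma 1, the images of the relators under $\delta$ generate $\Pi$. It therefore suffices to prove the following.

**Proposition 2.** *If a parametric family $\mathcal W$ lies in $\ker\pi$, then $\delta(\mathcal W)$ lies in a finitely generated submodule of $\Pi$.*

The idea is that the occurrences of a parameter cancel in pairs under each of $p_1$ and $p_2$. Superimposing the two pairings gives cycles. On each cycle, $\delta$ depends on the parameter through a derivation, so it is controlled by finitely many values.

### 3.1. Reduction to subgroups

Embed $F$ in the level $3$ congruence subgroup of $SL_2(\mathbb Z)$, and give $F^k$ the Zariski topology induced from $SL_2(\mathbb C)^k$. Equations with coefficients in $F$ define closed sets. We need two facts.

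**(Z1)** *A product of subgroups of $F$ is irreducible.*

The closure of a non-abelian subgroup is $SL_2(\mathbb C)$, since proper algebraic subgroups are virtually solvable. A nontrivial element of $F$ has infinite order and trace different from $-2$. So the cyclic group it generates is dense in a conjugate of the diagonal or the unitriangular group. All these closures are irreducible, and so are their products.

**(Z2)** *The closure of a submonoid contains the subgroup that it generates.*

The closure $C$ is a monoid. For $g\in C$, the descending chain of closed sets $g^iC$ stabilizes. Hence $gC=C$ and $g^{-1}\in C$.

Now consider a finite automaton accepting a rational subset of $E$. Cut an accepting path at its last visit to its initial state, follow one edge, and repeat. This expresses the subset as a finite union of sets $Q_0g_1Q_1\cdots g_sQ_s$, where each $Q_i$ is the monoid of labels of closed paths at some state. The subgroup $\langle Q_i\rangle$ is finitely generated, being the image of the fundamental group of a strongly connected component.

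Replace each parameter by the corresponding expressions $y_0g_1y_1\cdots g_sy_s$ in new parameters. Then $\mathcal W$ becomes a finite union of families whose parameters range over such monoids. By (Z2), the equations $p_1W=p_2W=1$ remain true when each $Q_i$ is enlarged to $\langle Q_i\rangle$.

We may therefore assume that **all parameters range over finitely generated subgroups**.

### 3.2. Matchings

A perfect matching of $\{1,\dots,l\}$ is *non-crossing* if it has no pairs $\{i,j\}$, $\{i',j'\}$ with $i<i'<j<j'$.

**Lemma 3.** *Let $w(y)=c_0y^{\epsilon_1}c_1\cdots y^{\epsilon_l}c_l$, with $c_i\in F$ and $\epsilon_i=\pm1$. Suppose that $w(g)=1$ for all $g$ in a nontrivial subgroup $Q\le F$. Then there is a non-crossing perfect matching of $\{1,\dots,l\}$ such that, for every matched pair $i<j$,*
$$\epsilon_i=-\epsilon_j\quad\text{and}\quad c_i\cdots c_{j-1}\text{ centralizes }Q.\tag{2}$$

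*Proof.* We induct on $l$, and may assume $l>0$. Choose $1\ne u\in Q$ such that every $c_i$ commuting with $u$ centralizes $Q$. If $Q$ is cyclic, a generator will do. Otherwise $Q$ is not covered by finitely many cyclic groups, so we can choose $u$ commuting with no nontrivial $c_i$.

Suppose there is no $i$ with $\epsilon_i=-\epsilon_{i+1}$ and $[c_i,u]=1$. Collecting powers of $u$, we can write
$$w(u^k)=b_0u^{kn_1}b_1\cdots u^{kn_r}b_r .$$
Here $r\ge1$, all $n_i\ne0$, the $b_i$ do not depend on $k$, and none of $b_1,\dots,b_{r-1}$ commutes with $u$. By Baumslag's big powers lemma [Bau], such a product is nontrivial for large $k$: the cancellation at each $b_i$ is bounded. This is a contradiction.

So such an $i$ exists, and $c_i$ centralizes $Q$. Match $i$ with $i+1$ and delete these two occurrences of $y$. The shorter word still vanishes on $Q$, and induction applies. ∎

Fix a matching as in the lemma. Replace the $i$-th occurrence of $y$ by $g_i\in Q$, where $g_i=g_j$ whenever $i$ and $j$ are matched. Cancelling pairs from the inside out gives:

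**(∗)** *The whole product equals $c_0\cdots c_l=w(1)=1$. For each matched pair $i<j$, the subproduct strictly between these two occurrences equals $c_i\cdots c_{j-1}$.*

### 3.3. Proof of Proposition 2

We induct on the number $k$ of parameters, the case $k=0$ being trivial. Put $y=y_k$, $P=P_k$ and $\Omega=P_1\times\dots\times P_{k-1}$. Write
$$W=c_0y^{\epsilon_1}c_1\cdots y^{\epsilon_l}c_l,\qquad c_i\in E*F(y_1,\dots,y_{k-1}).$$
Let $X$ be a finite symmetric generating set of $P$ containing $1$. For $\mathbf g\in P^l$, let $W_{\mathbf g}$ be obtained from $W$ by replacing the $i$-th occurrence of $y$ by $g_i$.

We shall partition $\{1,\dots,l\}$ into *blocks*, and call $\mathbf g$ *admissible* if it is constant on each block. The partition will have two properties.

* **(a)** $W_{\mathbf g}(\omega)\in\ker\pi$ for all admissible $\mathbf g$ and all $\omega\in\Omega$.
* **(b)** Fix $\omega$ and the values on all blocks but one. Let $f(g)=\delta W_{\mathbf g}(\omega)$, where $g\in P$ is the value on the remaining block. Then $f(P)$ lies in the submodule generated by $f(X)$.

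This will finish the proof. Applying (b) to one block after another shows that $\delta(\mathcal W)$ lies in the submodule generated by the sets $\delta W_{\mathbf g}(\Omega)$, for the finitely many admissible $\mathbf g\in X^l$. By (a), the induction hypothesis applies to each family $W_{\mathbf g}(\Omega)$.

**Case 1: $\bar P=1$.** Use a single block, so that (a) is the hypothesis. The restriction $\delta|_P$ is a homomorphism, and $f(g)-f(1)=\lambda\,\delta g$ for some $\lambda\in\mathbb ZH$ independent of $g$. This gives (b).

**Case 2: $\bar P\ne1$.** Then $p_1(P)$ and $p_2(P)$ are both nontrivial. Fix $\nu\in\{1,2\}$. For each $\omega\in\Omega$, Lemma 3 gives a matching for the word $p_\nu W(\omega,y)$ and the subgroup $p_\nu(P)$.

For a given matching, (2) is a closed condition on $p_\nu(\omega)$. There are finitely many matchings, and $p_\nu(\Omega)$ is irreducible by (Z1). Hence a single matching $\mu_\nu$ works for all $\omega$.

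Take as blocks the connected components of the graph $\mu_1\cup\mu_2$. Property (a) follows from (∗), applied under $p_1$ and under $p_2$.

To prove (b), let $J=\{i_1<\dots<i_{2q}\}$ be the remaining block. Each $\mu_\nu$ restricts to a non-crossing perfect matching of $J$. So it can match $i_a$ with $i_{a'}$ only if $a-a'$ is odd. Matched occurrences have opposite signs and $J$ is connected, so $(-1)^a\epsilon_{i_a}$ is constant. That is, the signs alternate along $J$. Replacing $g$ by $g^{-1}$ if necessary, we have
$$W_{\mathbf g}(\omega)=b_0\,(gb_1g^{-1})\,b_2\,(gb_3g^{-1})\cdots(gb_{2q-1}g^{-1})\,b_{2q},$$
with $b_a\in E$ independent of $g$.

For $1\le a\le 2q$ put $h_a=\overline{b_1\cdots b_{a-1}}$. Suppose that $i_a<i_{a'}$ are matched by $\mu_\nu$. By (∗) with $g=1$, and by (2), the element $p_\nu(b_a\cdots b_{a'-1})$ centralizes $p_\nu(P)$. Since $E\to H$ factors through $p_\nu$, it follows that $h_a^{-1}h_{a'}$ centralizes $\bar P$. As $h_1=1$ and $J$ is connected, every $h_a$ centralizes $\bar P$. Hence so do $\bar b_1,\dots,\bar b_{2q-1}$.

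For odd $a$ we therefore have
$$\overline{gb_ag^{-1}}=\bar b_a,\qquad \delta(gb_ag^{-1})=\bar g\,\delta b_a+(1-\bar b_a)\,\delta g .$$
Consequently
$$\bar b_0^{-1}\big(f(g)-f(1)\big)=(\bar g-1)\beta+\lambda\,\delta g,\tag{3}$$
where
$$\beta=\sum_{a\text{ odd}}h_a\,\delta b_a,\qquad\lambda=\sum_{a\text{ odd}}h_a(1-\bar b_a).$$
Since $\lambda$ commutes with $\bar P$, the right side of (3) is a derivation $P\to\mathbb ZH^m$. Its values lie in the submodule generated by its values on $X$. This proves (b), and with it Proposition 2 and Theorem B. ∎

## 4. Proof of Theorem C

Let $\Delta$ be the Schreier graph of $E=\ker\epsilon\le F(X)$. Its vertex set is $\epsilon(F(X))\subseteq\mathbb Z/2$, and it has an edge $(q,i)$ from $i$ to $i+\epsilon(q)$ for each state $q$ and vertex $i$. The maps $p_1$ and $p_2$ on $E=\pi_1(\Delta,0)$ are induced by the maps to the rose on $X$ that send $(q,i)$ to $q_i$ and to $q_{i+1}$, respectively.

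For each $\nu$, collapse the edges sent to $1$ and then perform Stallings folds [St2]. We obtain a map of graphs $\Delta\to\Delta_\nu$ inducing $E\to E/\ker p_\nu$ on fundamental groups. It is onto on vertices, and it sends each edge to a vertex or, preserving orientation, to an edge. By van Kampen's theorem, the double mapping cylinder
$$Y=\Delta_1\cup(\Delta\times[0,1])\cup\Delta_2$$
has fundamental group $E/TS=H$.

There are at most two *vertical* edges $\{i\}\times[0,1]$, and they cover all vertices of $Y$. They form either a forest or a circle.

Suppose they form a forest, and collapse each of its components. Each 2-cell then identifies two edges preserving orientation, kills a loop, or imposes no relation. So $H$ is the fundamental group of a graph, and is free.

Suppose they form a circle. Collapse one of them and call the other $s$. The resulting complex has one vertex. It presents $H$ with generators $s$ and the edges of $\Delta_1\sqcup\Delta_2$, and with relations of the form
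$$s^ie=e's^j\qquad(i,j\in\mathbb Z),$$
where each of $e,e'$ is one of those edges or is $1$. If $e\ne e'$, we use the relation to eliminate a generator. This preserves the form of the other relations. Eventually only relations $e^{-1}s^ie=s^j$ and $s^i=s^j$ remain.

Let $C=\langle s\rangle\le H$. For each remaining generator $e\neq s$, conjugation by $e$ in $H$ maps the subgroup of $C$ generated by the corresponding elements $s^i$ isomorphically onto the subgroup generated by the $s^j$. Form the multiple HNN extension of $C$ along these isomorphisms. It has the same generators as $H$, and the defining relations of each group hold in the other. So it is $H$.

A multiple HNN extension with finitely many stable letters is of type $FP_\infty$ if its base and associated subgroups are [Bi]. Hence $H$ is of type $FP_\infty$, and Theorem B applies. ∎

## 5. Proof of Theorem D(a)

Suppose that (1) presents $\Gamma$ with $Z=\Psi^*(Z_0)$, where $Z_0$ is finite and $\Psi$ is a finite set of endomorphisms of $E$. We first turn this into a finite L-presentation.

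Adjoin to $E$ new free generators $\hat t_j,\hat s_i$ and a copy $\hat D$ of $D'$. Let $\mathcal Q$ identify the new generators with the corresponding elements of $E$, and put $\mathcal R=Z_0\cup\{[\hat t_j,\hat s_i]\}$. Let $\Phi$ consist of:

* the elements of $\Psi$, extended by the identity on the new generators;
* for each basis element $d$ of $\hat D$ and each sign, the map that conjugates all the $\hat s_i$ by $d^{\pm1}$ and fixes the other generators.

Modulo $\mathcal Q$, the set $\Phi^*(\mathcal R)$ is exactly (1). Taking $\Psi=\emptyset$ settles the $FP_3$ case.

Now let $\Gamma=M(H)$ and suppose that $G=H\rtimes_\phi\mathbb Z$ is of type $FP_3$. Lift $\phi$ to an endomorphism $\alpha$ of $F$, and write each $\alpha(R_j)$ as a product of conjugates of relators and their inverses. These expressions define a cellular map $f:K\to K$. They also define an endomorphism $\hat\alpha$ of $E$, which acts as $\alpha$ on $D$ and sends $t_j$ to the corresponding product of conjugates of the $t_i^{\pm1}$. Checking on generators gives
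$$\pi\hat\alpha=(\alpha\times\alpha)\pi,\qquad\delta\hat\alpha=f_*\delta,$$
where $f_*$ is the induced $\phi$-semilinear map on the cellular chains $C_*$ of $\tilde K$, and $C_2=\mathbb ZH^m$. Define $\hat\beta$ and $g$ in the same way from $\phi^{-1}$.

The chain map $g_*f_*$ is $\mathbb ZH$-linear and is the identity on $C_0$. By exactness at $C_1$, there is a linear map $h:C_1\to C_2$ with $\partial h=g_*f_*-1$. Then $g_*f_*-1-h\partial$ maps $C_2$ onto a finitely generated submodule $\Lambda_0\le\Pi$, and $(g_*f_*-1)\Pi\subseteq\Lambda_0$.

The mapping torus of $f$ is a finite complex with fundamental group $G$. Since $G$ is of type $FP_3$, its $\pi_2$ is a finitely generated $\mathbb ZG$-module. Its infinite cyclic cover is a mapping telescope, so this module is $\varinjlim(\Pi,f_*)$, with the stable letter acting by a shift. It is therefore generated by the image of a finite subset of $\Pi$.

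Choose a finite set $Z_0\subset\ker\pi$ such that $\delta(Z_0)$ contains this subset and a generating set of $\Lambda_0$. Put $\Psi=\{\hat\alpha,\hat\beta\}$, and let $\Lambda$ be the submodule generated by $\delta(\Psi^*Z_0)$. It is invariant under $f_*$ and $g_*$, and $\varinjlim(\Pi/\Lambda,f_*)=0$. But $g_*f_*$ is the identity on $\Pi/\Lambda$, so $f_*$ is injective there. Hence $\Lambda=\Pi$. By Theorem A and the construction above, $M(H)$ has a finite L-presentation.

Finally, let $H$ be the kernel of the map $F_2\times F_2\times F_2\to\mathbb Z$ sending every basis element to $1$. It is finitely presented but not of type $FP_3$ [St1, Bi], and $F_2^3\cong H\rtimes\mathbb Z$. So $M(H)$ has a finite L-presentation, and by Theorem B it has no parametric presentation. ∎

## 6. Proof of Theorem E

The group $G=V\rtimes P$ is finitely generated and recursively presented. By Higman's theorem [Hi], it embeds in a finitely presented group $U$. Embed $G$ in $L=U\times P$, using the projection $G\to P$ in the second coordinate, and put
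$$H=\langle L,z\mid [z,g]=1\ (g\in G)\rangle.$$

We present $H$ on the generators of $U$, the generators of $P$, and $z$. The relators are those of $L$, together with finitely many commutators $[z,w_i]$. Here the $w_i$ are words in the generators of $L$. The words $w_1,\dots,w_r$ represent module generators $v_1,\dots,v_r$ of $V\le G$, and the others represent generators of the complement $P\le G$.

Let $F$ be the free group of this presentation and $N=\ker(F\to H)$. Then $M(H)\cong N\rtimes F$, where $F$ is the diagonal. Let $F_0$ be the kernel of the map $F\to P$ that kills $z$ and the generators of $U$. It contains $N$ and is the normal closure of a finite set.

Killing the diagonal copy of $F_0$ thus takes finitely many relations, and it gives $(N/[N,F_0])\rtimes P$. Here $N/[N,F_0]$ is a $\mathbb ZP$-module generated by the classes of the relators. Kill also the classes of all relators other than $[z,w_1],\dots,[z,w_r]$. We obtain a group $V'\rtimes P$, where $V'$ is generated as a module by the classes $v_i'$ of $[z,w_i]$, $i\le r$.

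It remains to construct module maps $V\to V'$ and $V'\to V$ exchanging $v_i$ and $v_i'$.

**The map $V\to V'$.** If $w\in F$ represents an element of $G\le H$, then $[z,w]\in N$. Let $\theta(w)$ be its class in $V'$. The identity
$$[z,uw]=[z,u]\cdot u[z,w]u^{-1}$$
shows that $\theta$ is a derivation. It vanishes on $N$ because $z\in F_0$, so it descends to a derivation $G\to V'$. The normal subgroup $V\le G$ acts trivially on $V'$. Hence $\theta|_V$ is a $\mathbb ZP$-module map, and it sends $v_i$ to $v_i'$.

**The map $V'\to V$.** Let $\eta:G\to V$ be the derivation $(v,p)\mapsto v$. Take a new copy of $V$, with $L$ acting through $P$, and form $V\rtimes L$. The formula
$$(v,g)\mapsto(v+\eta(g),\,g)$$
defines an automorphism of the subgroup $V\rtimes G$ that fixes $V$ pointwise.

Let $\hat H$ be the corresponding HNN extension of $V\rtimes L$, with stable letter $z$. The new copy of $V$ embeds in $\hat H$ as a normal subgroup, with quotient $H$. So the natural map $F\to\hat H$ restricts to an $F$-equivariant map $N\to V$, where $F$ acts on $V$ through $P$.

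This map kills the relators of $L$. It sends $[z,w_i]$ to $\eta(w_i)$, which is $v_i$ for $i\le r$ and $0$ otherwise. It therefore induces the required map $V'\to V$. ∎

## 7. Proof of Theorem D(b)

**The module.** Fix a Turing machine whose halting set $\mathcal K\subset\mathbb N$ is not recursive, and let $\tau(k)$ be its running time on $k\in\mathcal K$. Let $P=F(a,b)$ and $b_i=a^iba^{-i}$. Put
$$B=\big\langle\, b_{2^k}^{\,2\tau(k)+1}:k\in\mathcal K\,\big\rangle,\qquad V=\mathbb Z[P/B],\qquad G=V\rtimes P.$$
The module $V$ is recursively presented, with the single generator $v=B$. Let $H$ be the group constructed from it in Section 6.

**Finite quotients.** Let $P$ act on $\Omega_k=\mathbb Z/2^{k+1}\sqcup\{*\}$ as follows. The generator $a$ adds $1$ and fixes $*$, and $b$ is the transposition of $2^k$ and $*$.

Every odd power of $b_{2^j}$ acts as the transposition of $2^k+2^j$ and $*$. This moves $0$ if and only if $j=k$. Thus $B$ fixes $0$ if and only if $k\notin\mathcal K$.

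Map $a,b,v$ to the finite group $\mathbb F_2[\Omega_k]\rtimes\operatorname{Sym}(\Omega_k)$, sending $a,b$ to these permutations and $v$ to the basis vector indexed by $0$. This assignment extends to $G$ if and only if $B$ fixes $0$. So $G$ does not have computable finite quotients.

Having computable finite quotients is preserved by adding finitely many relations, since these can be checked directly. By Theorem E, $M(H)$ does not have computable finite quotients.

**Presentations.** A finitely L-presented group has computable finite quotients [Ha]. Indeed, given $\varphi:F(X)\to Q$ with $Q$ finite, one computes its orbit under precomposition with $\Phi^*$ in the finite set $\operatorname{Hom}(F(X),Q)$. One then checks that $\varphi$ kills $\mathcal Q$ and that every map in the orbit kills $\mathcal R$.

More generally, $\varphi$ factors through $\langle X\mid\mathcal L\rangle$ exactly when $\mathcal L$ is disjoint from the regular language $\{w:\varphi(w)\ne1\}$. Disjointness from a given regular language is decidable for indexed languages [Ah] and for multiple context-free languages [SMFK]. So $M(H)$ has no presentation of any of these kinds.

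**The Dehn function.** Membership in $B$ is decidable in polynomial time. Given a word of length $\ell$, check that its exponent sum in $a$ is zero, and rewrite it as a reduced word in the free generators $b_i$. Its syllables $b_i^e$ satisfy $|i|,|e|\le\ell$. The word lies in $B$ exactly when, for every syllable, $i=2^k$ for some $k$, the machine halts on $k$ within $|e|$ steps, and $2\tau(k)+1$ divides $e$.

The word problem of $G$ reduces to free reduction in $P$ and to comparing the cosets modulo $B$ of the images in $P$ of the prefixes of a word. So it is also decidable in polynomial time.

By [BORS, Theorem 1.1], a finitely generated group with word problem in NP embeds without distortion in a finitely presented group with polynomial Dehn function. Choose $U$ in Section 6 in this way. Then $L=U\times P$ has polynomial Dehn function, and $G$ is undistorted in $L$.

Consider a word of length $\ell$ that is trivial in $H$ and involves $z$. By Britton's lemma it has a subword $z^{\pm1}uz^{\mp1}$, where $u$ is a word in the generators of $L$ representing an element of $G$. Convert $u$ into a word of length $O(\ell)$ in the $w_i$, move $z^{\pm1}$ across it, and convert it back to $u$. This deletes two letters $z^{\pm1}$ at polynomial cost. After at most $\ell/2$ such steps we have a word of length at most $\ell$ that is trivial in $L$. So $H$ has polynomial Dehn function.

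**Matrices and automata.** We have $M(H)\le F\times F\le SL_2(\mathbb Z)^2\le SL_4(\mathbb Z)$.

The rank $n$ of $F$ is at least $3$. For every $n\ge3$ there is a binary automaton whose $n$ states freely generate a free group [VV, SVV]. Identify $F$ with this group, and let $F\times F$ act on words over $\{0,1\}\times\{1,2\}$ by
$$(u_1,u_2):\ (i_1,\nu_1)\cdots(i_r,\nu_r)\longmapsto(i'_1,\nu_1)\cdots(i'_r,\nu_r),\qquad i'_1\cdots i'_r=u_{\nu_1}(i_1\cdots i_r).$$
This action is faithful. Every section of $(u_1,u_2)$ at a nonempty word is a diagonal element $(u,u)$, where $u$ is a section of $u_1$ or $u_2$. Since $M(H)$ contains the diagonal, its standard generators and all their sections form a finite generating set of $M(H)$ closed under taking sections. This is the required automaton. ∎

The last argument applies to every Mihailova subgroup with $n\geq3$. So all of these groups are *generated by* finite automata, whereas Theorem C shows that the subgroups *determined by* binary automata form a much more restricted class.
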